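\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\frs}{\mathsf{f}^{\mathsf{rs}}}
\newcommand{\frsb}{\mathsf{f}^{1\mathsf{rsb}}}
\newcommand{\acond}{\alpha_{\mathsf{cond}}}
\newcommand{\asat}{\alpha_{\mathsf{sat}}}
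\newcommand{\odd}{\operatorname{odd}}
\newcommand{\Law}{\operatorname{Law}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Condensation of random regular NAE-SAT]{Condensation of random regular NAE-SAT by inclusion--exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nam, Sly and Sohn proved that in the condensation regime of random regular $k$-\textsc{nae-sat}, with $k$ large and with probability bounded away from zero, boundedly many clusters carry almost all solutions, their sizes match the one-step replica symmetry breaking prediction up to a constant factor, and the overlap takes two values. We give a short proof of these theorems. We apply inclusion--exclusion to a power of the number of solutions near a given one. On a fixed expanding factor graph this produces a convergent polymer expansion, which computes the first moment and bounds every Fourier coefficient in the literals. The second moment then follows from Parseval's identity. The proof needs no frozen configurations, no optimization over empirical profiles and no pair spin system.
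\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In a random constraint satisfaction problem, $n$ variables are subject to $m=\alpha n$ random constraints, and one asks how the set of solutions changes with $\alpha$. Statistical physics predicts that in many such problems, shortly before solutions disappear, a bounded number of clusters hold most of them \cite{kmrsz07}. This paper concerns that prediction for \textit{random $d$-regular $k$-\textsc{nae-sat}}. Here each clause has $k$ literals and demands that they are not all equal, each variable occurs $d$ times, and $\alpha=d/k$ (see Section~\ref{sec:model}).

Let $Z$ be the number of solutions, so that $\E Z=e^{n\frs}$ with $\frs=\log2+\alpha\log(1-2^{1-k})$. The following is known for large $k$.
\begin{itemize}
\item (\cite{dss16}) The model has a sharp satisfiability threshold $\asat$.
\item (\cite{ssz22}) There is $\acond<\asat$ such that $n^{-1}\log Z$ converges to $\frs$ for $\alpha\le\acond$, and to an explicit smaller value $\frsb(\alpha)$ in the \textit{condensation regime} $(\acond,\asat)$.
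\end{itemize}
A \textit{cluster} is a connected component of the set of solutions, two solutions being adjacent if they differ in one variable. List the clusters as $\CC_1,\CC_2,\ldots$ by decreasing size. Our purpose is to give a simple proof of the following theorem of Nam, Sly and Sohn \cite[Theorem 1.1]{nss1}. The constants $\frsb$ and $c^\star$ are recalled in Definition~\ref{def:const}, and
\[
u_n:=n\frsb(\alpha)-c^\star\log n .
\]

\begin{thm}\label{thm1}
Let $k\ge k_0$, where $k_0$ is an absolute constant, and let $\alpha\in(\acond,\asat)$ with $d=\alpha k\in\mathbb N$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item For each $\eps>0$ there is $C=C(\eps,\alpha,k)$ such that $\P(Z\le e^{u_n+C})\ge1-\eps$.
\end{enumerate}
There are also $\delta>0$ and functions $K(\cdot)$, $C'(\cdot)$, depending only on $(\alpha,k)$, such that for each $M\in\mathbb N$ and all large $n$, the following hold together with probability at least $\delta$.
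\begin{enumerate}[label=\textnormal{(\alph*)},start=2]
\item For every $\eta>0$, the $K(\eta)$ largest clusters contain at least $(1-\eta)Z$ solutions.
\item Each of $\CC_1,\ldots,\CC_M$ contains at least $e^{u_n-C'(M)}$ solutions.
\end{enumerate}
\end{thm}

\begin{remark}
We use no result of \cite{nss1}. From \cite{ssz22} we take only the facts listed in Section~\ref{subsec:const}, which make the constants in the theorem well defined. We use neither its moment computations nor its theorem on the free energy. The one other result that we quote is the Koteck\'y--Preiss criterion (Theorem~\ref{thm:KP}).
\end{remark}

\subsection{One-step replica symmetry breaking}
Write assignments as vectors in $\{\pm1\}^n$, and let $\rho(x,x')=x\cdot x'/n$ be their \textit{overlap}. The same estimates give the second result of Nam, Sly and Sohn \cite[Theorem 1.6]{nss1}, with a smaller error in part (c) than their $O(n^{-1/3})$.

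\begin{thm}\label{thm2}
In the setting of Theorem~\ref{thm1}, the constant $p^\star$ of Definition~\ref{def:const} lies in $(0,1)$, and there is $\delta=\delta(\alpha,k)>0$ such that for large $n$, with probability at least $\delta$, the instance has the following property. The overlap $\rho$ of two independent uniform solutions satisfies
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $|\rho|\le n^{-1/3}$ with probability at least $\delta$;
\item $\big||\rho|-p^\star\big|\le n^{-1/3}$ with probability at least $\delta$;
\item $\min\{|\rho|,\big||\rho|-p^\star\big|\}\ge n^{-1/3}$ with probability at most $\exp(-n^{1/7})$.
\end{enumerate}
\end{thm}

\subsection{Related works}
The closest works are \cite{dss16,ssz22,nss1}. They encode a cluster by a frozen configuration, and they compute moments by optimizing over empirical profiles of an auxiliary spin system and of its pair version. In \cite{nss1} the spin space is infinite, and the optimization requires a priori bounds on free components, a resampling Markov chain and uniform Hessian estimates. The sequel \cite{nss2} raises $\delta$ to $1-\eps$, an improvement that we do not address, and \cite{ss23} finds the local limit of a random solution. Both build on \cite{nss1}, and we know of no other proof of Theorem~\ref{thm1}. The recent proof of the M\'ezard--Parisi formula for diluted models \cite{pan26} concerns the leading exponential order.

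Several of our ingredients are borrowed. Weighting clusters by a power of their size comes from physics and was made rigorous in \cite{ssz22}. Deducing condensation from two moments in a size window of bounded width is the strategy of \cite{nss1}. Counting pairs to exclude intermediate distances is classical \cite{am06,mmz05}, and Hamming balls serve as clusters in \cite{cz12,cp12}. Our loose sets are a variant of the flippable sets of \cite{mr13}. Polymer models with a size cutoff on expanders appear in \cite{jkp20}, and \cite{hjp23} compares such expansions on a random regular graph and on the tree by means of short cycles. An inclusion--exclusion expansion for the entropy of low-density \textsc{sat} is given in \cite{sc01}. Expanding in the disorder over even subgraphs is in the spirit of \cite{alr87}, and Fourier analysis is used in a different way in \cite{dss16,nss2}.

\subsection{The 1RSB prediction}\label{subsec:const}
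We recall the definitions of \cite[Section 1]{ssz22}. Let $\la\in[0,1]$, with $0^0=0$. For random variables $A_\pm\ge0$, let $\Law_\la(A_+,A_-)$ be the law of $A_+/(A_++A_-)$ after tilting by $(A_++A_-)^\la$. Starting from $\dot\mu_{\la,0}=\frac12(\delta_0+\delta_1)$, set
\begin{equation}\label{eq:rec}
\hat\mu_{\la,l}=\Law_\la\Big(1-\prod_{i<k}x_i,\ 1-\prod_{i<k}(1-x_i)\Big),\qquad
\dot\mu_{\la,l+1}=\Law_\la\Big(\prod_{i<d}y_i,\ \prod_{i<d}(1-y_i)\Big),
\end{equation}
where $x_1,x_2,\ldots\sim\dot\mu_{\la,l}$ and $y_1,y_2,\ldots\sim\hat\mu_{\la,l}$ are independent. These laws are symmetric under $x\mapsto1-x$. By \cite[Proposition 1.2]{ssz22}, they converge in total variation to a fixed point $(\dot\mu_\la,\hat\mu_\la)$ whenever $k\ge k_0$ and
\begin{equation}\label{eq:regime}
(2^{k-1}-2)\log2\le\alpha\le2^{k-1}\log2 .
\end{equation}
For independent $x_i\sim\dot\mu$ and $y_i\sim\hat\mu$, put
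\begin{gather*}
\dot z=\prod_{i\le d}y_i+\prod_{i\le d}(1-y_i),\qquad \hat z=1-\prod_{i\le k}x_i-\prod_{i\le k}(1-x_i),\qquad \bar z=x_1y_1+(1-x_1)(1-y_1),\\
\mathcal P(\la,\dot\mu,\hat\mu)=\log\E\dot z^\la+\alpha\log\E\hat z^\la-d\log\E\bar z^\la .
\end{gather*}

\begin{defn}\label{def:const}
Let $\mathfrak F(\la)$ and $s_\la$ be the values at $(\la,\dot\mu_\la,\hat\mu_\la)$ of $\mathcal P$ and of its partial derivative in the first argument. In the condensation regime,
\[
\la^\star=\sup\{\la\in[0,1]:\mathfrak F(\la)\ge\la s_\la\},\qquad \frsb=s_{\la^\star},\qquad c^\star=\frac1{2\la^\star},\qquad
p^\star=\frac{\E\big[\dot z^{\la^\star}(2\dot z^{-1}\prod_{i\le d}y_i-1)^2\big]}{\E\dot z^{\la^\star}},
\]
where $y_i\sim\hat\mu_{\la^\star}$. Thus $p^\star$ is the mean squared magnetization in a cluster; \cite{nss1} writes this average as a sum over free trees.
\end{defn}

The thresholds $\acond$ and $\asat$ are the densities at which $\mathfrak F(\la)-\la s_\la$ changes sign for $\la=1$ and $\la=0$. All we use about them is that $\alpha\in(\acond,\asat)$ implies \eqref{eq:regime} and $\la^\star\in(0,1)$ \cite[Proposition 1.4]{ssz22}.

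\subsection{Proof ideas}
Let $\BB(x)$ be the set of solutions within distance $2^{-k/2}n$ of a solution $x$. These balls typically partition the solutions, so $\sum_x|\BB(x)|^{z-1}$ is the sum of the $z$th powers of their sizes. We fix the graph and average over the literals, which are independent.

Let $N(A)$ count the solutions that agree with $x$ outside a set $A$ of variables, and apply M\"obius inversion to $A\mapsto N(A)^{z-1}$. The term of $A$ is at most $C^{|A|}$. It vanishes unless every variable of $A$ can be changed, which has probability about $2^{-k|A|}$, and it factorizes when $A$ splits into parts that do not interact. These three facts give a convergent polymer expansion for complex $z$. Its tree terms sum to the free energy, and its remaining terms sum to $O(1)$. Fourier inversion in $\operatorname{Im}z$ then gives the factor $n^{-1/2}$ behind $c^\star$.

The same expansion shows that the Fourier coefficients of $\one\{x\text{ is a solution}\}|\BB(x)|^{z-1}$, suitably truncated, decay by a factor $O(2^{-k})$ per clause. By Parseval's identity, the second moment over distant pairs reduces to counting even subgraphs. Close pairs need no computation, because the solutions near $x$ are by definition $\BB(x)$. Finally, the upper bound on cluster sizes forces every large ball to contain a large cluster.

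\subsection{Organization of the article}
Section~\ref{sec:model} derives the polymer representation. Section~\ref{sec:first} computes the first moment and proves Theorem~\ref{thm1}(a). Section~\ref{sec:second} bounds the second moment and proves parts (b) and (c). Section~\ref{sec:overlap} proves Theorem~\ref{thm2}. Appendix~\ref{app:apriori} contains two routine union bounds, and Appendix~\ref{app:compat} matches our constants with Definition~\ref{def:const}.

\subsection{Notational conventions}
We take $k$ large and then $n$ large. Unless stated otherwise, $C$ denotes an absolute constant and $C_k$ a constant depending on $k$ and $d$. Errors $o(1)$ vanish as $n\to\infty$, and errors $o_k(1)$ vanish as $k\to\infty$. Put
\[
q=2^{1-k},\qquad \ka=2^{-k/2},\qquad \theta=\frac{1-2q}{1-q}.
\]
By \eqref{eq:regime}, $(1-2q)\log2\le\alpha q\le\log2$. Hence
\begin{equation}\label{eq:numbers}
qd\le k,\qquad e^{-qd(1-2/k^2)}\le q,\qquad \theta^d=(1+o_k(1))2^{-k},\qquad \theta^{d-1}\le q .
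\end{equation}

\section{The combinatorial model}\label{sec:model}

The factor graph $G=(V,F,E)$ is a uniform matching between the $nd$ half-edges of the $n$ variables and the $mk=nd$ half-edges of the $m$ clauses. Multiple edges are allowed, and a double edge counts as a cycle. The literals $L\in\{\pm1\}^E$ are independent and uniform, and $\E_G$ is the expectation over $L$ given $G$. For a vertex set $U$, let $G[U]$ be the induced subgraph and $N[U]$ the union of $U$ with its neighbors. For $A\subset V$, let $j_a(A)$ be the number of edges from the clause $a$ to $A$. We write $v(e)$ for the variable of an edge $e$.

A \textit{pattern} is a vector $\sigma\in\{\pm1\}^E$, and $\sigma_a$ is its restriction to the edges of $a$. It is \textit{satisfying} if no $\sigma_a$ is constant. An edge of $a$ is \textit{critical} if changing its sign makes $\sigma_a$ constant; for uniform $\sigma$ this has probability $q$. For $y\in\{\pm1\}^V$ let $(\sigma y)_e=\sigma_ey_{v(e)}$. Then $x$ is a \textit{solution} if $Lx$ is satisfying. For $D\subset V$, let $\sigma^D$ be $\sigma$ with the signs of all edges at $D$ reversed. Sums over $x$ and $x'$ always run over solutions.

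\subsection{Expansion and balls}
Call $y\in\{\pm1\}^V$ \textit{balanced} if $|\sum_vy_v|\le n/10$. A pair of solutions $x,x'$ is \textit{far} if the coordinatewise product $xx'$ is balanced, \textit{close} if $x'$ or $-x'$ is within Hamming distance $\ka n$ of $x$, and \textit{intermediate} otherwise. The next two lemmas are proved in Appendix~\ref{app:apriori}.

\begin{lemma}\label{lem:graph}
With probability $1-o(1)$, the graph $G$ is \emph{expanding}, meaning the following.
\begin{enumerate}[label=\textnormal{(E\arabic*)}]
\item If $A\subset V$ and $|A|\le4\ka n$, then $\sum_a(j_a(A)-1)_+\le d|A|/k^2$ and $\sum_a(j_a(A)-4)_+\le|A|$.
\item For each balanced $y$, at most $\ka^{3/2}m$ clauses have $k-1$ or more edges $e$ with the same value of $y_{v(e)}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:gap}
The expected number of intermediate pairs is $o(1)$.
\end{lemma}

The \textit{ball} $\BB(x)$ is the set of solutions within distance $\ka n$ of $x$, and $\BB^\circ(x)$ is the connected component of $x$ in $\BB(x)$. Call the instance \textit{separated} if it has no intermediate pair. In that case the balls partition the solutions, each ball is a union of clusters, and $\BB^\circ(x)$ is the cluster of $x$.

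Whenever $G$ is fixed, we assume that it is expanding. We also use the infinite $(d,k)$-biregular tree $\T$, rooted at a variable $o$. On $\T$ the bounds in (E1) hold for all finite $A$, and we drop the size cutoff $\ka n$ from all definitions.

\subsection{Inclusion--exclusion}
For a satisfying pattern $\sigma$, let
\[
\DD_\sigma(A)=\{D\subset A:\sigma^D\text{ is satisfying}\},\qquad \BB_\sigma=\{D\subset V:|D|\le\ka n,\ \sigma^D\text{ is satisfying}\}.
\]
Thus $\BB_{Lx}$ lists the sets on which the members of $\BB(x)$ differ from $x$.

\begin{defn}
A \textbf{weight} is a complex function $f$ on finite families $\DD\ni\emptyset$ of finite sets of variables such that $f(\{\emptyset\})=1$, $|f(\DD)|\le20^{|A|}$ whenever $\DD\subset2^A$, and
\[
f(\{D_1\cup D_2:D_1\in\DD_1,\ D_2\in\DD_2\})=f(\DD_1)f(\DD_2)
\]
whenever $\DD_1$ and $\DD_2$ involve disjoint sets of variables.
\end{defn}

The main examples, for complex $|z|\le3$ and $|h|\le1$, are
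\[
f_{z,h}(\DD)=|\DD|^{z-2}\sum_{D\in\DD}e^{h|D|},\qquad f_z^\circ(\DD)=|\DD^\circ|^{z-1},
\]
where $\DD^\circ$ is the component of $\emptyset$ in $\DD$ under adding or removing one variable. Given a weight $f$, define
\[
g(A,\sigma)=\sum_{A'\subset A}(-1)^{|A\setminus A'|}f(\DD_\sigma(A')),\qquad P(\sigma)=\sum_{|A|\le\ka n}g(A,\sigma),\qquad
W(\sigma)=\frac{\one\{\sigma\text{ is satisfying}\}}{(1-q)^m}P(\sigma).
\]
Note that $|g(A,\sigma)|\le21^{|A|}$. The next lemma lets us replace $f(\BB_\sigma)$ by $P(\sigma)$.

\begin{lemma}\label{lem:trunc}
Let $\Q$ be a law on satisfying patterns under which the $\sigma_a$ are independent. Suppose that, outside a set of at most $\ka^{3/2}m$ clauses, each edge is critical with probability at least $q$. If $|f(\BB_\sigma)|\le e^{\sqrt n}$ for all $\sigma$, then $\|f(\BB_\sigma)-P(\sigma)\|_{L^2(\Q)}\le e^{-\ka n}$.
\end{lemma}

\begin{proof}
Call $A$ \textit{loose} if no clause with $j_a(A)=1$ is joined to $A$ by a critical edge. If there is such an edge $e$, then no member of $\DD_\sigma(A)$ contains $v(e)$, and the terms of $g(A,\sigma)$ cancel in pairs. So $g$ is supported on loose sets. Every member of $\BB_\sigma$ is loose, and a union of loose sets is loose.

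Let $\mathcal E$ be the event that some loose set has size in $(\ka n,2\ka n]$. Off $\mathcal E$, the union $A^*$ of all loose sets of size at most $\ka n$ again has size at most $\ka n$, as one sees by adding them one at a time. Then $\BB_\sigma=\DD_\sigma(A^*)$, and M\"obius inversion gives $P(\sigma)=\sum_{A\subset A^*}g(A,\sigma)=f(\BB_\sigma)$.

If $|A|\le4\ka n$, then by (E1) at least $d(1-2/k^2)|A|$ clauses have $j_a(A)=1$. Hence $\Q(A\text{ is loose})\le e^{\ka^{3/2}n}q^{|A|}$ by \eqref{eq:numbers}. It follows that
\[
\Q(\mathcal E)\le e^{\ka^{3/2}n-10\ka n}(1+e^{10}q)^n\le e^{-9\ka n},\qquad
\|P\|_{L^4(\Q)}^4\le\sum_{|A|\le4\ka n}22^{4|A|}\,\Q(A\text{ is loose})\le e^{\ka n},
\]
where we grouped quadruples of sets by their union $A$. By H\"older's inequality, the norm in question is at most $e^{-9\ka n/4}(e^{\sqrt n}+e^{\ka n/4})$.
\end{proof}

\subsection{The polymer representation}\label{subsec:polymer}
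Fix $A\subset V$ and a clause $a$, and write $j=j_a(A)$. Call $\sigma_a$ \textit{inert} if it takes both signs on the edges that do not go to $A$. An inert clause stays satisfied when variables of $A$ are flipped. A uniform $\sigma_a$ fails to be inert with probability at most $2^jq$, with equality for $j\le1$.

The \textit{states} of $a$ are the following disjoint sets of local patterns. The state $*$ is the (possibly empty) set of inert ones. If $j\ge2$, each nonconstant pattern that is not inert also forms a state by itself. For a vector of states $\xi=(\xi_a)$, define $\DD_\xi(A')$ for $A'\subset A$, and then $g(A,\xi)$, as above, using only the clauses with $\xi_a\ne*$. If some $\sigma_a$ lies in no state, then $\sigma$ is not satisfying or $A$ is not loose. Therefore
\begin{equation}\label{eq:product}
W(\sigma)=\sum_{|A|\le\ka n}\ \sum_\xi g(A,\xi)\prod_{a\in F}\frac{\one\{\sigma_a\in\xi_a\}}{1-q}.
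\end{equation}

For $S\subset E$, let $S_a$ be its edges at $a$, let $F(S)=\{a:S_a\ne\emptyset\}$, and let $\chi_S(\sigma)=\prod_{e\in S}\sigma_e$. With $\sigma$ uniform, put
\[
\hat W(S)=\E_\sigma[W\chi_S],\qquad
\omega_a(\xi_a)=\frac{\E_\sigma[\chi_{S_a}\one\{\sigma_a\in\xi_a\}]}{(1-q)\theta^{j}}-\one\{\xi_a=*,\ S_a=\emptyset\}.
\]
The constant $\theta$ is chosen so that $\omega_a=0$ when $j\le1$ and $S_a=\emptyset$. In all cases
\begin{equation}\label{eq:omega}
\sum_{\xi_a}|\omega_a(\xi_a)|\le C2^jq,
\end{equation}
because $\E_\sigma\chi_{S_a}=\one\{S_a=\emptyset\}$, the complement of $*$ has probability at most $2^jq$, and $(1-q)\theta^j=1+O((j+1)q)$. Multiply \eqref{eq:product} by $\chi_S$ and average. The factor of $a$ becomes $\theta^j(\one\{\xi_a=*,S_a=\emptyset\}+\omega_a(\xi_a))$. Expanding the product, and writing $B$ for the clauses at which $\omega_a$ is chosen, we get
\begin{equation}\label{eq:expand}
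\hat W(S)=\sum_{|A|\le\ka n}\ \sum_{F(S)\subset B\subset F}w_S(A\cup B),\qquad
w_S(A\cup B):=\theta^{d|A|}\sum_{\xi:\ \xi_a=*\text{ for }a\notin B}g(A,\xi)\prod_{a\in B}\omega_a(\xi_a).
\end{equation}
The last formula defines $w_S$ for every $B\subset F$. We abbreviate $w=w_\emptyset$.

\begin{defn}
A \textbf{polymer} is a nonempty finite connected vertex set $\gamma$, with at most $\ka n$ variables, in which every clause has at least two edges into $\gamma$. Two polymers are \textbf{compatible} if they are disjoint and not adjacent.
\end{defn}

\begin{lemma}\label{lem:w}
Let $U$ be a finite vertex set with at most $\ka n$ variables.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $w_S(U)$ is the product of $w_S$ over the components of $G[U]$. On a component that misses $F(S)$ we have $w_S=w$, and this vanishes unless the component is a polymer.
\item $|w_S(U)|\le(C_0q)^{|U|}$ for an absolute constant $C_0$.
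\item For $f_{z,h}$ and $f_z^\circ$, the value $w(U)$ depends only on the isomorphism type of the factor graph $G[U]$. If $G[U]$ is a tree, it is the same for $f_z^\circ$ and $f_{z,0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $U=A\cup B$ as in \eqref{eq:expand}. Only the clauses of $B$ constrain $\DD_\xi(A')$, so this family is a product over the components of $G[U]$. Hence $f$ and $g$ factorize. Also $\omega_a$ depends only on the component of $a$. This gives (i).

By (E1), $\sum_{a\in B}j_a(A)\le4|B|+|A|$. So \eqref{eq:numbers} and \eqref{eq:omega} give $|w_S(U)|\le(21q)^{|A|}(Cq)^{|B|}2^{4|B|+|A|}$, which is (ii).

The first claim of (iii) is clear from \eqref{eq:expand}. For the second, it suffices to show that every nonempty $D\in\DD_\xi(A')$ contains some $v$ with $D\setminus\{v\}\in\DD_\xi(A')$. If not, then after flipping $D$, each $v\in D$ has a critical edge to some clause $a_v\in B$. The $a_v$ are distinct, since a clause has at most one critical edge. Each $a_v$ has a second neighbor in $D$, since it was satisfied before the flip. Then $D\cup\{a_v:v\in D\}$ has $2|D|$ vertices and spans at least $2|D|$ edges, which is impossible in a tree.
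\end{proof}

\section{The first moment}\label{sec:first}

In Section~\ref{subsec:conv} we show that the polymer expansion converges. In Section~\ref{subsec:free} we estimate $\hat W(S)$ and compare $G$ with $\T$. In Section~\ref{subsec:window} we localize the sizes and prove Theorem~\ref{thm1}(a).

\subsection{Convergence of the expansion}\label{subsec:conv}
Everything in this subsection holds on both $G$ and $\T$. For $Q\subset F$, let $\UU(Q)$ consist of the finite sets $U\supset Q$ with at most $\ka n$ variables such that each component of $G[U]$ meets $Q$ and each clause of $U\setminus Q$ has at least two edges into $U$.

\begin{lemma}\label{lem:count}
Assign a number $t_u\in[0,q^{1/3}]$ to each vertex, and put $t(U)=\prod_{u\in U}t_u$. Suppose that each variable $v$ with $t_v>0$ has at most two neighbors $a$ with $t_a>\sqrt k\,q$. Then for all variables $v$, clauses $a$ and finite $Q\subset F$,
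\[
\sum_{\gamma\ni v}t(\gamma)\le4t_v,\qquad \sum_{\gamma\ni a}t(\gamma)\le q^{1/4}t_a,\qquad \sum_{U\in\UU(Q)}t(U)\le2^{|Q|}t(Q).
\]
\end{lemma}

\begin{proof}
For each set with a nonzero term, choose a spanning forest with one root per tree, the roots being $v$, $a$ or the elements of $Q$. Delete the childless clauses other than roots. The pruned forest still contains the set $A$ of all variables, and each deleted clause $b$ has $j_b(A)\ge2$. By (E1), summing over the deleted clauses costs a factor of at most
\[
\prod_{b:\,j_b(A)\ge2}(1+t_b)\le\exp\big(\sqrt k\,qd|A|/k^2+2q^{1/3}|A|\big)\le2^{|A|}.
\]
It therefore suffices to sum over pruned forests with $t_v$ doubled at each variable. We claim that the rooted subtrees in which every clause has a child have total weight at most $4t_v$ for the root $v$, and at most $q^{1/4}t_a$ for the root $a$. This follows by induction on the height from
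\[
t_a\big((1+4q^{1/3})^k-1\big)\le q^{1/4}t_a,\qquad 2t_v\prod_{b\sim v}(1+q^{1/4}t_b)\le4t_v,
\]
where we used $\sum_{b\sim v}t_b\le2k^{3/2}$ for $t_v>0$. A root $a\in Q$ may also be childless, so it contributes at most $2t_a$.
\end{proof}

For a finite vertex set $U'$, let $\Xi(U')$ be the sum of $\prod w(\gamma)$ over all families of pairwise compatible polymers in $U'$. For a tuple $\Gamma=(\gamma_1,\ldots,\gamma_r)$ of polymers, let $w^\Gamma=\prod_iw(\gamma_i)$. Let $r!\,\varphi(\Gamma)$ be the sum of $(-1)^{\#\text{edges}}$ over connected graphs on $\{1,\ldots,r\}$ whose edges join incompatible polymers. We use the criterion of \cite{kp86} in the form given by \cite[Theorem 1]{uel04}.

\begin{thm}[Koteck\'y--Preiss]\label{thm:KP}
Consider finitely many polymers with complex weights $w$. Suppose that for each $\gamma$, the sum of $|w(\gamma')|e^{|\gamma'|}$ over the $\gamma'$ incompatible with $\gamma$ is at most $|\gamma|$. Then the partition function equals $\exp\sum_\Gamma\varphi(\Gamma)w^\Gamma$, and $\sum_{\Gamma\ni\gamma}|\varphi(\Gamma)w^\Gamma|\le|w(\gamma)|e^{|\gamma|}$ for each $\gamma$.
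\end{thm}

Let $\phi(U)$ be the sum of $\varphi(\Gamma)w^\Gamma$ over the tuples with union $U$, and let $\bar\phi(U)$ be the sum of $|\varphi(\Gamma)|\prod_i(C_0q)^{|\gamma_i|}$ over the same tuples. Then $|\phi|\le\bar\phi$ for every weight $f$. Both vanish unless $U$ is connected and contains a variable.

\begin{lemma}\label{lem:phi}
We have $\Xi(U')=\exp\sum_{U\subset U'}\phi(U)$. For each variable $v$, vertex $u$ and cycle $O$ of length $|O|$,
\begin{equation}\label{eq:phi}
\sum_{U\ni v}k^{(|U|-1)/3}\bar\phi(U)\le Cq,\qquad \sum_{U:\ u\in N[U]}\bar\phi(U)\le1,\qquad
\sum_{\substack{U:\ O\text{ is a shortest}\\ \text{cycle of }G[U]}}\bar\phi(U)\le q^{3|O|/5}.
\end{equation}
\end{lemma}

\begin{proof}
Let $t$ be as in Lemma~\ref{lem:count}, and discard the polymers with $t(\gamma)=0$. If $t_u>0$, then
\[
\sum_{\gamma:\ u\in N[\gamma]}t(\gamma)\le4kq^{1/3}+2k^{3/2}q^{1/4}\le1 .
\]
So Theorem~\ref{thm:KP} applies to the weights $t(\gamma)e^{-|\gamma|}$ and to all weights of smaller modulus. Suppose that each nonzero $t_u$ equals $eC_0qb_u$ with $b_u\ge1$. Then, for any vertex set $X$,
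\[
\sum_{U\cap X\ne\emptyset,\ t(U)>0}\bar\phi(U)\prod_{u\in U}b_u\le\sum_{\gamma\cap X\ne\emptyset}t(\gamma).
\]
On $\T$ this follows by exhaustion with finite sets. The choice $b\equiv1$ gives the formula for $\Xi$ and the second bound. The choice $b\equiv k^{1/3}$ gives the first bound.

For the third, set $t_u=0$ if $u$ has three or more distinct neighbors on $O$. Otherwise set $t_u=q^{1/3}$ on $O$, so that $b_u\ge q^{-3/5}$ there, and set $b_u=1$ off $O$. This $t$ satisfies the hypothesis of Lemma~\ref{lem:count}. A vertex with three neighbors on $O$ creates a shorter cycle, so every $U$ in the sum has $t(U)>0$. Now take $X$ to be one variable of $O$.
\end{proof}

\subsection{Fourier coefficients and the free energy}\label{subsec:free}
Write $\Xi=\Xi(V\cup F)$ and $\log\Xi=\sum_U\phi(U)$. By \eqref{eq:phi}, $|\log\Xi|\le Cqn$. Since $q\ll\ka$, errors such as $e^{-\ka n}$ are negligible compared with $|\Xi|$.

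\begin{prop}\label{prop:fourier}
For every weight $f$ and every $S\subset E$,
\[
\hat W(\emptyset)=\big(1+O(e^{-\ka n/2})\big)\,\Xi,\qquad |\hat W(S)|\le2|\Xi|\,(Cq)^{|F(S)|}.
\]
\end{prop}

\begin{proof}
In \eqref{eq:expand}, let $U$ be the union of the components of $G[A\cup B]$ that meet $F(S)$. By Lemma~\ref{lem:w}(i),
\[
\hat W(S)=\sum_{U\in\UU(F(S))}w_S(U)\,\Xi_U,
\]
where $\Xi_U$ is the part of $\Xi((V\cup F)\setminus N[U])$ coming from families with at most $\ka n-|U\cap V|$ variables in total. By Lemma~\ref{lem:count}, the omitted families contribute at most
\[
e^{|U|-\ka n}\prod_\gamma\big(1+|w(\gamma)|e^{|\gamma|}\big)\le e^{|U|-\ka n+Cqn}\le e^{|U|-\ka n/2}|\Xi| .
\]
For $S=\emptyset$ we have $U=\emptyset$, and the first claim follows. In general, the second bound in \eqref{eq:phi} gives $|\Xi((V\cup F)\setminus N[U])|\le e^{|U|}|\Xi|$. Hence $|w_S(U)\Xi_U|\le2|\Xi|(eC_0q)^{|U|}$, and Lemma~\ref{lem:count} bounds the sum over $U$.
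\end{proof}

For the weight $f_{z,h}$ on $\T$, define the free energy
\begin{equation}\label{eq:Psi}
\Psi(z,h)=\frs+\sum_{U\ni o}\frac{\phi(U)}{|U\cap V|},\qquad \Psi(z)=\Psi(z,0).
\end{equation}
The series converges uniformly for $|z|\le3$, $|h|\le1$. So $\Psi$ is analytic, and it is real for real arguments. The term $U=\{o\}$ is $\log(1+w(\{o\}))$, where $w(\{o\})=\theta^d(2^{z-2}(1+e^h)-1)$. By \eqref{eq:phi}, the other terms sum to $O(k^{-1/3}q)$. Thus, uniformly,
\begin{equation}\label{eq:Psi:approx}
\Psi(z,h)=\frs+2^{-k}\big(2^{z-2}(1+e^h)-1+o_k(1)\big).
\end{equation}

\begin{prop}\label{prop:tree}
There is a function $\Lambda_1(G)\ge0$ with $\E\Lambda_1\le C_k$ such that, for expanding $G$ and $f=f_{z,h}$,
\[
|R|\le\Lambda_1(G),\qquad\text{where } R:=n\frs+\log\Xi-n\Psi(z,h).
\]
The same holds for $f=f_z^\circ$, with $h=0$. In both cases $R$ is analytic in $z$ and real for real arguments.
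\end{prop}

\begin{proof}
The numbering of half-edges determines, for each $v\in V$, a covering map $\T\to G$ that sends $o$ to $v$. Say that a finite subtree $U\ni o$ \textit{fails} at $v$ if it is not mapped isomorphically onto an induced subgraph. Reveal the at most $d|U|$ edges at the image of $U$, moving away from $v$. Failure requires that one of them leads to a vertex already seen, so it has probability at most $C_k|U|^2/n$. Put
\[
\Lambda_1(G)=1+\sum_{\text{cycles }O\text{ of }G}q^{3|O|/5}+\sum_{v\in V}\ \sum_{o\in U\subset\T}\bar\phi(U)\one\{U\text{ fails at }v\}.
\]
The last sum has mean at most $C_k$, by \eqref{eq:phi}. The expected number of cycles of length $2l$, where $l\le n$, is at most $(nmd^2k^2)^l/(nd-2n)^{2l}\le(2kd)^l$. Since $2kdq^{6/5}\le1/2$, we get $\E\Lambda_1\le C_k$.

Now compare $\log\Xi=\sum_v\sum_{U\ni v}\phi(U)/|U\cap V|$ with $n$ times the series in \eqref{eq:Psi}. On either side, sets with more than $\ka n$ vertices contribute $o(1)$, by \eqref{eq:phi}. The remaining induced trees of $G$ through $v$ correspond bijectively to the remaining subtrees $U\ni o$ that do not fail at $v$. Their terms agree by Lemma~\ref{lem:w}(iii). What is left are the failing subtrees and the sets of $G$ that contain a cycle. By \eqref{eq:phi}, these are bounded by the two sums in $\Lambda_1$.
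\end{proof}

Given a constant $\Lambda$, call $G$ \textit{good} if it is expanding and $\Lambda_1(G)\le\Lambda$. This has probability at least $1-C_k/\Lambda-o(1)$. From now on $\lesssim$ hides a constant depending on $(k,d,\Lambda)$, and all estimates are uniform over good $G$.

For each fixed assignment $x$, the pattern $Lx$ is uniform. Apply Lemma~\ref{lem:trunc} to the uniform law on satisfying patterns, under which $P$ has mean $\hat W(\emptyset)$. With Propositions~\ref{prop:fourier} and~\ref{prop:tree}, this gives the first moment: for $|z|\le3$, $\Re z\le1$ and $|h|\le n^{-1/2}$,
\begin{equation}\label{eq:first}
\E_G\sum_xf_{z,h}(\BB_{Lx})=(1+o(1))\,e^{n\Psi(z,h)+R},\qquad |R|\le\Lambda .
\end{equation}
For $h=0$ the summand is $|\BB(x)|^{z-1}$. The same formula, with its own $R$, holds for $|\BB^\circ(x)|^{z-1}$.

The next proposition involves only trees. It is proved in Appendix~\ref{app:compat}.

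\begin{prop}\label{prop:compat}
For $\la\in(0,1)$ we have $\Psi(\la)=\mathfrak F(\la)$ and $\Psi'(\la)=s_\la$. Moreover, $p^\star=1-2\partial_h\Psi(\la^\star,0)$.
\end{prop}

\subsection{Pinning down the sizes}\label{subsec:window}
Until the appendices we write $\la=\la^\star$. By Proposition~\ref{prop:compat} and continuity, $\Psi(\la)=\la\Psi'(\la)$. Hence
\begin{equation}\label{eq:un}
u_n=n\Psi'(\la)-c^\star\log n,\qquad e^{\la u_n}=n^{-1/2}e^{n\Psi(\la)} .
\end{equation}
Cauchy's estimates allow us to differentiate \eqref{eq:Psi:approx}. They give $p^\star\in(0,1)$, $\Psi'(\la)>0$, and $\Re\Psi''(\la+i\tau)\ge q/20$ for $\tau\in[-1,1]$. In particular,
\begin{equation}\label{eq:gauss}
\Re\Psi(\la+i\tau)\le\Psi(\la)-q\tau^2/40\qquad\text{for }\tau\in[-1,1].
\end{equation}
Define
\[
\ell(x)=\log|\BB(x)|-u_n,\qquad \pi(x)=e^{-\la u_n}|\BB(x)|^{\la-1}\le1,\qquad Y(\psi)=\sum_x\pi(x)\psi(\ell(x)),
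\]
and define $Y^\circ(\psi)$ in the same way from $\BB^\circ$. A \textit{test function} is a function $\psi(u)=\int_{-1}^1\hat\psi(\tau)e^{i\tau u}d\tau$ with $\hat\psi$ bounded. For these we set
\[
\|\psi\|=\sqrt n\int_{-1}^1|\hat\psi(\tau)|e^{-nq\tau^2/40}\,d\tau .
\]
We use the Fej\'er kernel $J(u)=(\sin(u/2)/(u/2))^2$, for which $\hat J(\tau)=1-|\tau|$, and its shifts $J_t(u)=J(u+t)$. We have $0\le J(u)\le\min(1,4/u^2)$, and $J\ge1/2$ on $[-1,1]$. Also
\begin{equation}\label{eq:J}
\|J_t\|\lesssim1,\qquad \|J_t-J_{t'}\|\lesssim|t-t'|/\sqrt n .
\end{equation}

\begin{lemma}\label{lem:window}
For good $G$ and every test function, $|\E_GY(\psi)|+|\E_GY^\circ(\psi)|\lesssim\|\psi\|$. Moreover $\E_GY(J_t)\gtrsim1$ for $n\ge n_0(t)$, with an implied constant that does not depend on $t$.
\end{lemma}

\begin{proof}
By \eqref{eq:first} and \eqref{eq:un},
\[
\E_GY(\psi)=\sqrt n\int_{-1}^1(1+o(1))\,\hat\psi(\tau)\exp\big(n\Psi(\la+i\tau)-n\Psi(\la)-i\tau u_n+R(\la+i\tau)\big)\,d\tau,
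\]
and likewise for $Y^\circ$. So \eqref{eq:gauss} gives the upper bound. For $\psi=J_t$, substitute $\tau=r/\sqrt n$. Cauchy's estimate gives $|R'|\le\Lambda$ on the path of integration, so for fixed $r$ the exponent is $R(\la)-\Psi''(\la)r^2/2+o(1)$. By dominated convergence, $\E_GY(J_t)=e^{R(\la)}\int_{\mathbb R}e^{-\Psi''(\la)r^2/2}dr+o(1)$.
\end{proof}

\begin{prop}\label{prop:upper}
Put $\zeta_i=e^{-u_n}|\CC_i|$ and $\beta=(1+\la)/2<1$. For each $\eps>0$ there is $C_\eps=C(\eps,\alpha,k)$ such that $\P(\sum_i\zeta_i^\beta\le C_\eps)\ge1-\eps$.
\end{prop}

\begin{proof}
We may assume that $n$ is large. The test function $\psi=\sum_{j\in\mathbb Z}(1+j^2)^{-1}J_j$ satisfies $\|\psi\|\lesssim1$ and $\psi(u)\ge1/(2+2u^2)$. In a separated instance, $Y^\circ(\psi)=\sum_i\zeta_i^\la\psi(\log\zeta_i)$. Take $\Lambda$ large and apply Lemma~\ref{lem:gap}, Lemma~\ref{lem:window} and Markov's inequality. With probability at least $1-\eps$, the sum $\sum_i\zeta_i^\la/(1+\log^2\zeta_i)$ is then at most a constant. This bounds $\zeta_1$. The claim follows because $\zeta^{\beta-\la}(1+\log^2\zeta)$ is bounded on bounded subsets of $(0,\infty)$.
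\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}\textnormal{(a)}]
On the event of Proposition~\ref{prop:upper}, $e^{-u_n}Z=\sum_i\zeta_i\le C_\eps^{1/\beta}$.
\end{proof}

\section{The second moment}\label{sec:second}

We treat far pairs in Section~\ref{subsec:far}. In Section~\ref{subsec:close} we add the remaining pairs and finish the proof of Theorem~\ref{thm1}.

\subsection{Near-independence regime}\label{subsec:far}
Reversing all signs at one clause does not change $W$. So $\hat W(S)=0$ unless every $|S_a|$ is even. Let $\mathcal S$ consist of the sets $S$ with this property and with $|F(S)|\le k^2\ka n$. Let $\odd(S)$ be the set of variables of odd degree in $S$, and put
\[
\Lambda_2(G)=\sum_{S\in\mathcal S}q^{3|F(S)|/2}\,n^{-|\odd(S)|/2}.
\]

\begin{lemma}\label{lem:even}
$\E\Lambda_2\le2$.
\end{lemma}

\begin{proof}
Regard $S$ as a fixed set of clause half-edges with $|F(S)|=b\ge1$, and put $\nu=\sqrt{kb/n}$. Then $n^{-1/2}\le\nu\le1/(3k)$. Match the half-edges of $S$ one at a time. Each meets an earlier variable with conditional probability at most $2\nu^2$. If this happens $r$ times, then $|\odd(S)|\ge|S|-2r$. Hence $\E n^{-|\odd(S)|/2}\le\nu^{|S|}\E\nu^{-2r}\le(3\nu)^{|S|}$. At each clause of $F(S)$, the sum of $(3\nu)^{|S_a|}$ over $|S_a|\ge2$ is at most $(3k\nu)^2$. Therefore
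\[
\E\Lambda_2\le1+\sum_{b\ge1}\Big(\frac{em}b\cdot q^{3/2}\cdot\frac{9k^3b}n\Big)^b\le1+\sum_{b\ge1}(9ek^3q^{1/2})^b\le2.\qedhere
\]
\end{proof}

From now on a good graph must also satisfy $\Lambda_2(G)\le\Lambda$. This costs probability at most $2/\Lambda$.

For two weights $f,f'$, mark the objects built from $f'$ with a prime. Write $\chi_S(y)=\prod_{v\in\odd(S)}y_v$. Parseval's identity gives $\E_\sigma[W(\sigma)W'(\sigma y)]=\sum_S\hat W(S)\hat W'(S)\chi_S(y)$. Let $\mathcal K(y)$ be the part of this sum with $S\in\mathcal S$. We show that the rest is negligible for balanced $y$.

\begin{lemma}\label{lem:degree}
If $y$ is balanced, then $|\E_\sigma[W(\sigma)W'(\sigma y)]-\mathcal K(y)|\le e^{-\ka n}$.
\end{lemma}

\begin{proof}
Consider the polynomial $\Theta(r)=\sum_Sr^{|F(S)|}\hat W(S)\hat W'(S)\chi_S(y)$. By \eqref{eq:product} and Parseval's identity at each clause,
\[
\Theta(r)=\sum_{|A|,|A'|\le\ka n}\ \sum_{\xi,\xi'}g(A,\xi)g'(A',\xi')\prod_a\frac{(1-r)\P(\sigma_a\in\xi_a)\P(\sigma_a\in\xi_a')+r\,\P(\sigma_a\in\xi_a,(\sigma y)_a\in\xi_a')}{(1-q)^2}.
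\]
Let $|r|=e$, fix $A$ and $A'$, and write $j=j_a(A\cup A')$. In either copy, the complement of $*$ has probability at most $2^jq$. So the modulus of the factor at $a$, summed over $\xi_a$ and $\xi_a'$, is at most $1+C2^jq$. If $j=0$ and $y$ is not constant on $a$, the factor is exactly $1-rq^2/(1-q)^2$.

By (E1), at most $|A\cup A'|$ clauses have $j\ge5$. Since $2^jq\le2$, the clauses with $j\ge1$ satisfy
\[
\sum2^jq\le(16qd+2)|A\cup A'|\le Ck\ka n .
\]
By (E2), the clauses with $j=0$ contribute a factor of at most $\exp(Cq\ka^{3/2}m+Cq^2m)\le e^{\ka n}$. Finally, $\sum_{|A|\le\ka n}21^{|A|}\le(21e/\ka)^{\ka n}$. Altogether $|\Theta(r)|\le e^{Ck\ka n}$ for $|r|=e$. By Cauchy's estimate, the coefficient of $r^b$ has modulus at most $e^{Ck\ka n-b}$. Now sum over $b>k^2\ka n$.
\end{proof}

\begin{prop}\label{prop:far}
Let $G$ be good, let $z,z'\in\la+i[-1,1]$, and let $\eta$ be real with $|\eta|\le n^{-1/2}$. Then
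\[
\Big|\E_G\sum_{x,x'\text{ far}}|\BB(x)|^{z-1}|\BB(x')|^{z'-1}e^{\eta\,x\cdot x'}\Big|\lesssim\big|e^{n\Psi(z)+n\Psi(z')}\big| .
\]
\end{prop}

\begin{proof}
Take $f=f_{z,0}$ and $f'=f_{z',0}$, and substitute $\sigma=Lx$ and $y=xx'$. With $y$ uniform, the expectation equals $e^{2n\frs}\E_y[\one\{y\text{ is balanced}\}e^{\eta\sum_vy_v}\mathcal K_0(y)]$, where
\[
\mathcal K_0(y)=(1-q)^{-2m}\,\E_\sigma\big[\one\{\sigma\text{ and }\sigma y\text{ are satisfying}\}f(\BB_\sigma)f'(\BB_{\sigma y})\big].
\]
We first replace $\mathcal K_0$ by $\mathcal K$. Fix a balanced $y$. A clause is satisfied in both $\sigma$ and $\sigma y$ with probability $1-q$ if $y$ is constant on it, and $1-2q\le(1-q)^2$ otherwise. By (E2), the event in $\mathcal K_0$ therefore has probability at most $(1-q)^{2m}e^{2\ka^{3/2}n}$. Given this event, $\sigma$ and $\sigma y$ have the same law $\Q$. At a clause not counted in (E2), a local pattern with a critical edge stays nonconstant when multiplied by $y$. So each edge there is critical with probability $q/(1-2q)$, and Lemma~\ref{lem:trunc} applies to $\Q$. Since $|f|,|f'|\le1$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:degree} give
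\[
|\mathcal K_0(y)-\mathcal K(y)|\le3e^{2\ka^{3/2}n-\ka n}+e^{-\ka n}\le e^{-\ka n/2}.
\]

Next we drop the restriction to balanced $y$. We have $|\mathcal S|\le e^{Ck^3\ka n}$, so $|\mathcal K(y)|\le e^{Ck^3\ka n}$ for all $y$, by Proposition~\ref{prop:fourier}. On the other hand, $y$ is unbalanced with probability at most $2e^{-n/200}$. The two steps together change the average over $y$ by at most $e^{-\ka n/3}\le|\Xi\Xi'|$.

Finally, $|\E_y[e^{\eta\sum_vy_v}\chi_S(y)]|=(\cosh\eta)^n|\tanh\eta|^{|\odd(S)|}\le2n^{-|\odd(S)|/2}$. By Proposition~\ref{prop:fourier},
\[
\big|\E_y[e^{\eta\sum_vy_v}\mathcal K(y)]\big|\le8|\Xi\Xi'|\sum_{S\in\mathcal S}(Cq)^{2|F(S)|}n^{-|\odd(S)|/2}\le8\Lambda|\Xi\Xi'|.
\]
Proposition~\ref{prop:tree} completes the proof.
\end{proof}

Let $Y^{\mathrm{far}}(\psi,\psi')$ be the contribution of far pairs to the product $Y(\psi)Y(\psi')$. Integrate Proposition~\ref{prop:far}, with $\eta=0$, against $\hat\psi$ and $\hat\psi'$. By \eqref{eq:un} and \eqref{eq:gauss}, test functions satisfy
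\begin{equation}\label{eq:far}
|\E_GY^{\mathrm{far}}(\psi,\psi')|\lesssim\|\psi\|\,\|\psi'\| .
\end{equation}

\subsection{Correlated regime and the lower bound}\label{subsec:close}
We apply the second moment method to two windows at once, so that $K(\eta)$ does not depend on $M$.

\begin{prop}\label{prop:lower}
There are $\delta,c>0$ and positive numbers $(c_M)_{M\ge1}$, depending only on $(\alpha,k)$, such that for each $M$ and all large $n$ the following holds with probability at least $\delta$. The instance is separated, $Z\ge ce^{u_n}$, and at least $M$ distinct balls have size at least $c_Me^{u_n}$.
\end{prop}

\begin{proof}
Fix $\Lambda$ so that $G$ is good with probability at least $1/2$, and let $\E'$ and $\P'$ be conditioned on this event. Let $H$ be a large integer, let $s=3H/\la$, and fix $t\ge s$. The implied constants below depend on neither $H$ nor $t$, but $n$ is large in terms of both. Put
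\[
I_t(u)=J_t(u)\one\{|u+t|\le H\},\qquad Y_t=Y(I_t),\qquad \psi_t=\sum_{j\in\mathbb Z,\ |j|\ge H}8j^{-2}J_{t+j}.
\]
Then $0\le J_t-I_t\le\psi_t$ and $\|\psi_t\|\lesssim1/H$. For large $H$, Lemma~\ref{lem:window} gives $c_1\le\E'Y_t\lesssim1$, with $c_1>0$ independent of $H$ and $t$. We claim that
\begin{equation}\label{eq:two}
\E'Y_s^2\lesssim1,\qquad \E'(Y_t-Y_s)^2\lesssim1/H .
\end{equation}
Expand both squares as sums over pairs $(x,x')$. Intermediate pairs contribute $o(1)$, by Lemma~\ref{lem:gap} and $\pi\le1$.

If $I_t(\ell(x))>0$, then at most $2|\BB(x)|\le2e^{u_n-t+H}$ solutions $x'$ are close to $x$. Each of them has $\pi(x')I_t(\ell(x'))\le e^{-u_n+(1-\la)(t+H)}$. So close pairs contribute at most $2e^{2H-\la t}Y_t\le2e^{-H}Y_t$ to $Y_t^2$. The cross terms of $(Y_t-Y_s)^2$ are nonpositive, so close pairs contribute at most $2e^{-H}(Y_t+Y_s)$ to it.

Far pairs contribute at most $Y^{\mathrm{far}}(J_s,J_s)$ to $Y_s^2$, and this has bounded mean by \eqref{eq:far}. For the difference, write $I_t-I_s=(J_t-J_s)+\Delta$ with $|\Delta|\le\psi_t+\psi_s$. The contribution of far pairs is at most
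\[
Y^{\mathrm{far}}(J_t-J_s,J_t-J_s)+Y^{\mathrm{far}}(2J_t+2J_s+\psi_t+\psi_s,\ \psi_t+\psi_s).
\]
By \eqref{eq:J} and \eqref{eq:far}, the first term has mean $o(1)$ and the second has mean $\lesssim1/H$. This proves \eqref{eq:two}.

By the Paley--Zygmund inequality, $\P'(Y_s\ge c_1/2)\ge8\delta$ for some $\delta>0$ independent of $H$. By \eqref{eq:two}, we can fix $H$, independently of $t$, so that $\P'(|Y_t-Y_s|>c_1/4)\le4\delta$. Then, with unconditional probability at least $\delta$, the instance is separated and $Y_s,Y_t\ge c_1/4$.

On this event, $Y_s>0$ gives $Z\ge e^{u_n-s-H}$. Each ball contributes at most $e^{\la(H-t)}$ to $Y_t$, and it contributes only if its size is at least $e^{u_n-t-H}$. It remains to choose $t$ with $c_1e^{\la(t-H)}/4\ge M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}\textnormal{(b),(c)}]
Intersect the event of Proposition~\ref{prop:lower} with that of Proposition~\ref{prop:upper} for $\eps=\delta/2$. The intersection has probability at least $\delta/2$. On it, $\zeta_K\le(C_\eps/K)^{1/\beta}$, and hence
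\[
\sum_{i>K}\zeta_i\le C_\eps(C_\eps/K)^{(1-\beta)/\beta},\qquad\text{while}\qquad\sum_i\zeta_i\ge c .
\]
This gives (b), with $K(\eta)$ independent of $M$. Next choose $r>0$ with $C_\eps r^{1-\beta}<c_M$. The clusters with $\zeta_i<r$ have total size at most $C_\eps r^{1-\beta}e^{u_n}$, so they cannot fill any of the $M$ large balls. These balls are disjoint unions of clusters, so each contains a different cluster with $\zeta_i\ge r$. This gives (c).
\end{proof}

\section{Concentration of the overlap at two values}\label{sec:overlap}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We saw in Section~\ref{subsec:window} that $p^\star\in(0,1)$. By Proposition~\ref{prop:compat}, $\Psi(\la,h)=\Psi(\la)+h(1-p^\star)/2+O(h^2)$. Two solutions that differ on $D$ have overlap $1-2|D|/n$. Apply \eqref{eq:first} with $z=\la$ and $h=\pm n^{-1/2}$, and Proposition~\ref{prop:far} with $z=z'=\la$ and $\eta=\pm n^{-1/2}$. For good $G$ we get
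\[
\E_G\sum_x\sum_{x'\in\BB(x)}\frac{\pi(x)}{|\BB(x)|}\,e^{\sqrt n\,|\rho(x,x')-p^\star|/2}\lesssim\sqrt n,\qquad
\E_G\sum_{x,x'\text{ far}}\pi(x)\pi(x')\,e^{\sqrt n\,|\rho(x,x')|}\lesssim n .
\]
Since $\Lambda$ is arbitrary, both sums are at most $n^2$ with probability $1-o(1)$. By Theorem~\ref{thm1}(a), with probability bounded away from zero this holds together with $Z\le C_ke^{u_n}$ and the event of Proposition~\ref{prop:lower} for $M=3$. We work on this intersection.

Since $|\BB(x)|\le Z\le C_ke^{u_n}$, both $\pi(x)/|\BB(x)|$ and $\pi(x)\pi(x')$ are at least $e^{-2u_n}/C_k$. Every pair is far or has $\pm x'\in\BB(x)$. So at most $C_kn^2e^{-n^{1/6}/2}e^{2u_n}$ pairs are far with $|\rho|\ge n^{-1/3}$, or close with $\big||\rho|-p^\star\big|\ge n^{-1/3}$. Dividing by $Z^2\ge c^2e^{2u_n}$ gives (c).

Each of the three large balls holds a fraction of the solutions that is bounded away from zero. Pairs inside one of them are close. Two of the three are not negatives of each other, and pairs across those two are far. Removing the exceptional pairs just counted gives (b) and (a).
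\end{proof}

\appendix

\section{A priori estimates}\label{app:apriori}

We use the following comparison twice. Fix $y\in\{\pm1\}^V$ with $tn$ negative entries. The signs $y_{v(e)}$ seen by the clause half-edges are distributed as independent signs, each negative with probability $t$, conditioned to contain exactly $tnd$ negative ones. This is the most likely count. So we may treat the signs as independent in an upper bound, at the cost of a factor $nd+1$.

\begin{proof}[Proof of Lemma~\ref{lem:graph}]
Take a set of $s\le5\ka n$ variables or of $s\le5\ka n$ clauses, and let $\Delta\in\{d,k\}$ be their degree. Match their half-edges one at a time, and call a step a \textit{repeat} if it reaches a vertex reached before. Each step is a repeat with conditional probability at most $2ks/n$. Let $b=\lfloor d/k^2\rfloor$ for variables and $b=4$ for clauses. The probability of at least $bs$ repeats is at most
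\[
\binom{\Delta s}{bs}\Big(\frac{2ks}n\Big)^{bs}\le\Big(\frac{11k^3s}n\Big)^{4s}.
\]
On each side there are at most $(2^kn/s)^s$ sets of size $s$, and $2^k(s/n)^2\le25$. So the union bound is at most $2\sum_{1\le s\le5\ka n}(Ck^{12}s/n)^s=o(1)$.

A set $A$ of variables has exactly $\sum_a(j_a(A)-1)_+$ repeats, which gives the first half of (E1). If the second half fails, then some set $B$ of at most $|A|+1$ clauses sends more than $|A|+4|B|$ edges to $A$. Such a set has more than $4|B|$ repeats, which we have excluded.

For (E2), fix a balanced $y$. With independent signs, a clause has $k-1$ or more equal signs with probability at most $2k(0.55)^{k-1}\le\ka^{3/2}/10$. Since $\ka^{3/2}m\ge n$, the Chernoff bound shows that (E2) fails for $y$ with probability at most $(nd+1)(e/10)^n$. Now sum over the at most $2^n$ choices of $y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
By the symmetry $x'\mapsto-x'$, it suffices to consider distances $tn$ with $\ka\le t\le0.45$. Put $b(t)=t^k+(1-t)^k$, and let $\mathcal H$ be the binary entropy. By the comparison, the expected number of pairs of solutions at distance $tn$ is at most
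\[
(nd+1)\,2^ne^{n\mathcal H(t)}\big(1-2q+qb(t)\big)^m\le(nd+1)\exp\big(n\big[\mathcal H(t)-(1-b(t))\log2+3q\big]\big).
\]
We check that the bracket is at most $-\ka$. For $t\le1/(10k)$, use $\mathcal H(t)\le t(1+\frac k2\log2)$ and $1-b(t)\ge0.9kt$. For $1/(10k)\le t\le k^{-1/2}$, use $\mathcal H(t)=o_k(1)$ and $1-b(t)\ge0.09$. For $t\ge k^{-1/2}$, use $b(t)=o_k(1)$ and $\mathcal H(t)\le\mathcal H(0.45)<\log2$. Summing over the at most $n$ distances finishes the proof.
\end{proof}

\section{Compatibility with the 1RSB prediction}\label{app:compat}

We prove Proposition~\ref{prop:compat}. Fix $\la\in(0,1)$, and consider the following tree formulas with uniform literals. The tree $\dot T_0$ is one variable, pinned to a uniform value. In $\hat T_l$, the root variable has one clause, whose other $k-1$ variables are the roots of copies of $\dot T_l$. The tree $\dot T_{l+1}$ consists of $d-1$ copies of $\hat T_l$ glued at their roots.

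Let $Z(T)$ count the solutions of $T$, and tilt the law of $T$ by $Z(T)^\la$. By induction, the fraction of solutions in which the root equals $+1$ has law $\dot\mu_{\la,l}$ for $\dot T_l$ and law $\hat\mu_{\la,l}$ for $\hat T_l$. Indeed, $Z(T)$ is the product of the counts of its subtrees times the quantity $A_++A_-$ in \eqref{eq:rec}. The literals only apply reflections $x\mapsto1-x$, which preserve these laws.

We also use the mass transport principle on $\T$. Let $\mathsf m(U,u)$ be an automorphism-invariant function of a finite subtree $U$ containing a variable and of a vertex $u\in N[U]$. Then, for any clause $a$,
\begin{equation}\label{eq:mtp}
\sum_U\mathsf m(U,o)=\sum_{U\ni o}\frac{\sum_{v\in V}\mathsf m(U,v)}{|U\cap V|},\qquad
\alpha\sum_U\mathsf m(U,a)=\sum_{U\ni o}\frac{\sum_{b\in F}\mathsf m(U,b)}{|U\cap V|}.
\end{equation}
For sets $U$ of a given size, this is double counting in a finite biregular graph of large girth. In our applications the sum over sizes converges absolutely, by \eqref{eq:phi}.

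\begin{proof}[Proof of Proposition~\ref{prop:compat}]
\textit{The free energy.} For $l\ge1$, let $T_o$ consist of $d$ copies of $\hat T_l$ glued at a root $o$. Let $T_a$ be a clause $a$ joined to $k$ copies of $\dot T_l$; equivalently, it is $\dot T_l$ and $\hat T_l$ glued at their roots. Write $\mathcal L(T)=\log\E Z(T)^\la$. Under $(\dot\mu_{\la,l},\hat\mu_{\la,l})$,
\[
\log\E\dot z^\la=\mathcal L(T_o)-d\mathcal L(\hat T_l),\quad \log\E\hat z^\la=\mathcal L(T_a)-k\mathcal L(\dot T_l),\quad \log\E\bar z^\la=\mathcal L(T_a)-\mathcal L(\dot T_l)-\mathcal L(\hat T_l).
\]
Hence
\begin{equation}\label{eq:cavity}
\mathfrak F(\la)=\lim_{l\to\infty}\big[\mathcal L(T_o)-\alpha(k-1)\mathcal L(T_a)\big].
\end{equation}
For $T\in\{T_o,T_a\}$, identify the clauses and unpinned variables of $T$ with a neighborhood of $o$ or $a$ in $\T$. Apply \eqref{eq:expand} with $S=\emptyset$ and $f=f_{\la,0}$, letting $A$ range over all sets of unpinned variables. There is no cutoff, so M\"obius inversion is exact and
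\[
\mathcal L(T)=\log\E Z(T)+\sum_{U\subset T}\phi(U).
\]
In $\log\E Z(T)$, each unpinned variable contributes $\log2$ and each clause contributes $\log(1-q)$. The tree $T_o$ contains $d(k-1)$ copies of $\dot T_l$, and $T_a$ contains $k$. All terms that lie inside these copies therefore cancel in \eqref{eq:cavity}, leaving
\[
\mathfrak F(\la)=\frs+\sum_{U:\ o\in N[U]}\phi(U)-\alpha(k-1)\sum_{U\ni a}\phi(U).
\]
For a subtree $U$, the set $N[U]$ has exactly $1+(k-1)|U\cap F|$ variables. So \eqref{eq:mtp} gives $\mathfrak F(\la)=\Psi(\la)$.

\textit{Its derivative.} We first show that $\la\mapsto\dot\mu_\la$ is Lipschitz in total variation. Let $\psi:[0,1]\to[-1,1]$ satisfy $\psi(x)=\psi(1-x)$ and $\psi(0)=0$. On $\dot T_l$, use the weight $f(\DD)=|\DD|^{z-1}e^{h\psi(r(\DD))}$, where $r(\DD)$ is the fraction of members of $\DD$ that contain the root. The root has degree $d-1$, which replaces one factor $\theta^d$ in \eqref{eq:expand} by $\theta^{d-1}\le q$ and changes no bound. As above,
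\[
\int\psi\,d\dot\mu_{\la,l}=\partial_h\sum_{U\subset\dot T_l,\ U\ni\text{root}}\phi(U)\Big|_{z=\la,\ h=0}.
\]
The sum is analytic and bounded by $1$ for $|z|\le3$, $|h|\le1$. By Cauchy's estimates, the integral is Lipschitz in $\la$, uniformly in $l$ and $\psi$. The measures are symmetric, so such $\psi$ control total variation, and $\dot\mu_\la$ is Lipschitz. Then so is $\hat\mu_\la$, since $A_++A_-\in[1,2]$ in its definition.

The three expectations in $\mathcal P$ are positive at the fixed point. They are bounded multilinear forms in the measures, with kernels that are smooth in $\la>0$ in the supremum norm. By the fixed point equations, averaging $\dot z^\la$ over $y_2,\ldots,y_d$ gives a constant multiple of the average of $\bar z^\la$ over $x_1$. Likewise, averaging $\hat z^\la$ over $x_2,\ldots,x_k$ gives a constant multiple of the average of $\bar z^\la$ over $y_1$. Since $\alpha k=d$, the derivatives of $\mathcal P$ in $\hat\mu$ and in $\dot\mu$ vanish at the fixed point. With the Lipschitz property, this gives $\mathfrak F'(\la)=s_\la$.

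\textit{The overlap.} Give each variable its own field, by using the weight $|\DD|^{\la-2}\sum_{D\in\DD}\exp(\sum_{v\in D}h_v)$ with $|h_v|\le1$. At zero field, $|\partial_{h_v}\phi(U)|\le\bar\phi(U)$ by Cauchy's estimate. So \eqref{eq:mtp} gives
\[
\partial_h\Psi(\la,0)=\sum_{U\ni o}\partial_{h_o}\phi(U)=\lim_{l\to\infty}\partial_{h_o}\log\Xi(T_o)=\lim_{l\to\infty}\frac{\E[Z(T_o)^\la\,2r(1-r)]}{\E Z(T_o)^\la},
\]
where now $r$ is the fraction of solutions of $T_o$ with $x_o=+1$. In terms of the corresponding fractions $y_i$ for the $d$ copies of $\hat T_l$, we have $r=\dot z^{-1}\prod_{i\le d}y_i$. Since $1-4r(1-r)=(2r-1)^2$, we conclude that $1-2\partial_h\Psi(\la^\star,0)=p^\star$.
\end{proof}

\end{document}
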